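\documentclass[prd,aps,secnumarabic]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\parskip=4pt

\title{Survival probability and persistent current oscillations in decay through a high barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Winter's model, a particle escaping from a well through a delta-function barrier of strength $G$, is a standard example of nonexponential decay. Dicus, Repko, Schwitters and Tinsley found at $G=6$ that its short time oscillations are large in the current, small in the survival probability, and well described by two resonance poles. We solve the limit of large $G$, keeping all the poles and bounding all the errors. Both definitions of the survival probability are obtained through order $G^{-2}$, uniformly in the time $T$. One departs smoothly from the exponential, while the other contains Riemann's nondifferentiable function. The oscillations of the current do not disappear as the resonance narrows. Relative to the exponential current they have a non-Gaussian limit distribution of variance $1/(6\pi^3T)$, and the current is negative on a positive fraction of every fixed time interval. Monotonic decay begins only at $T\simeq0.0138\sqrt G$ and ends after about $6\ln G$ lifetimes.
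\end{abstract}
\maketitle

\section{Introduction}

A narrow resonance of lifetime $\tau$ is expected to decay according to
\begin{equation}\label{exp}
P(T)=e^{-T/\tau},\qquad j(T)=-\dot P(T)=\tau^{-1}e^{-T/\tau},
\end{equation}
where $P$ is the survival probability and $j$ is the outgoing current. Khalfin \cite{khalfin} showed that this law must fail at late times. Departures from it have been observed at both early \cite{raizen} and late \cite{rothe} times.

Winter \cite{winter} exhibited the departures for a particle held between a wall and a delta-function barrier of strength $G$. Dicus, Repko, Schwitters and Tinsley \cite{dicus} then computed the survival probability in this model. At $G=6$ they traced its small early oscillations to interference between the first two poles, and found that the two usual definitions of survival nearly agree. They also found an anti-Zeno effect at $G=20$.

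Exact expansions in resonant states are known \cite{gmm}. Aglietti and Santini \cite{as} expanded the pole terms and the nonexponential term of the wave function in $1/G$. Peshkin, Volya and Zelevinsky \cite{pvz} studied the stages of the decay numerically. Van Dijk and Toyama \cite{vdt} located intervals of negative current, or backflow. For Winter's initial state these lay in the late transition to a power law.

The closest work to ours is that of Exner and Fraas \cite{ef}. They identified the damping of the high poles at large $G$, and argued from quadratic exponential sums that $\dot P$ has spikes at rational times when the initial state jumps at the barrier. For states of finite energy, such as Winter's, they found that $\dot P\to0$ as $G\to\infty$. Since $1/\tau$ also tends to zero, this leaves open whether the current approaches the form (\ref{exp}).

Here we show that it does not. Any one higher pole changes the current by a relative amount $O(1/G)$, but about $G^{2/3}$ of them contribute together. We find the limit distribution of the resulting oscillations, Eq.~(\ref{law}), and both ends of the period of monotonic decay, Eqs.~(\ref{Tminus}) and (\ref{Tplus}). We also obtain both survival probabilities at all times, Eqs.~(\ref{S}) and (\ref{P}). To our knowledge these results are new. They use two published theorems on exponential sums, which are stated where they are needed.

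\section{Winter's Model}

We set $\hbar$, twice the mass, and the width of the well equal to one, and measure $x$ from the wall. With $G$ and $T$ as in Ref.~\cite{dicus},
\begin{equation}
i\partial_T\psi=-\partial_x^2\psi+G\delta(x-1)\psi,\qquad\psi(0,T)=0 .
\end{equation}
The initial state is $\psi_0=\sqrt2\sin\pi x$ in the well and zero outside. The two survival probabilities are
\begin{equation}
P(T)=\int_0^1|\psi(x,T)|^2dx,\qquad S(T)=|\langle\psi_0|\psi(T)\rangle|^2 .
\end{equation}
Throughout, $G$ is sufficiently large. The positive constants $c$, $C$, and those implied by $O(\cdot)$, do not depend on $G$, $x$, $T$ or the pole index. Norms in $x$ refer to $0\le x\le1$.

Inside the well the expansion in energy eigenstates \cite{winter,dicus} reads
\begin{equation}\label{spec}
\psi(x,T)=\int_0^\infty h(k)\frac{\sin kx}{\sin k}\,e^{-ik^2T}dk,\qquad
h(k)=\frac{2\sqrt2\,k^2}{(\pi^2-k^2)D_+(k)D_-(k)},
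\end{equation}
where
\begin{equation}
D_\pm(k)=G+k\cot k\mp ik,\qquad D_+(k)=D_-(-k)=G+\frac{2ik}{e^{2ik}-1}.
\end{equation}
The integrand is regular at the multiples of $\pi$.

We need estimates that hold for all the poles at once. The zeros of $D_+$ are the nonzero solutions of
\begin{equation}\label{poleeq}
e^{2ik}=1-2ik/G .
\end{equation}
Comparing moduli shows that there are none with $\im k\ge0$, so $D_-$ has none with $\im k\le0$. For $\re k>0$ the right side has argument in $(-\pi,0)$. Equation (\ref{poleeq}) is then equivalent to
\begin{equation}\label{fix}
k=m\pi+\frac1{2i}\ln(1-2ik/G),\qquad m=1,2,\dots,
\end{equation}
with the principal logarithm. This map sends the strip $(m-\frac12)\pi\le\re k\le m\pi$ into itself, and its derivative there has modulus $|G-2ik|^{-1}\le1/\pi$. Hence each $m$ gives exactly one zero $k_m=\xi_m-i\eta_m$.

The modulus of Eq.~(\ref{poleeq}) gives
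\[
e^{2\eta_m}\le1+2|k_m|/G,\qquad e^{4\eta_m}=(1-2\eta_m/G)^2+4\xi_m^2/G^2 .
\]
The first relation implies $\eta_m\le|k_m|/G$, so all the $k_m$ lie in the sector $-\pi/4<\arg k<0$ and $|k_m|\le Cm$. The second, together with $4\eta_m/G\le e^{4\eta_m}-1$, implies $e^{4\eta_m}\ge1+2\xi_m^2/G^2$. Thus
\begin{equation}\label{lower}
\eta_m\ge c\min(1,m^2/G^2),\qquad-\im k_m^2\ge c\min(m,m^3/G^2).
\end{equation}

In the sector we have $|1-2ik/G|\ge1/\sqrt2$, so Taylor's formula applies to Eq.~(\ref{fix}) for every $m$. It gives $k_m=m\pi+O(m/G)$ and $k_m=m\pi-k_m/G-ik_m^2/G^2+O(m^3/G^3)$. Therefore
\begin{equation}\label{km}
k_m=\frac{m\pi G}{G+1}-i\frac{m^2\pi^2}{G^2}+O\Big(\frac{m^3}{G^3}\Big),\qquad
k_m^2=\omega m^2-i\gamma m^3+O\Big(\frac{m^4}{G^3}\Big),
\end{equation}
where
\begin{equation}
\omega=\frac{\pi^2G^2}{(G+1)^2},\qquad\gamma=\frac{2\pi^3}{G^2}.
\end{equation}
The lifetime is defined by the exact first pole, $1/\tau=-2\im k_1^2=2\gamma[1+O(1/G)]$. We write $E_m(T)=e^{-i\omega m^2T-\gamma m^3T}$. Equations (\ref{lower}) and (\ref{km}) give, for all $T\ge0$,
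\begin{equation}\label{Em}
|e^{-ik_m^2T}-E_m(T)|\le C\frac mG\,e^{-c\gamma m^3T}\qquad(m\le G).
\end{equation}
For $m>G$ both exponentials are at most $e^{-cmT}$ in modulus.

Now let $T>0$ and rotate the contour in Eq.~(\ref{spec}) to the ray $\mathcal R$ given by $k=se^{-i\pi/4}$, $s>0$. We close it along $k=K-i\eta$, with $K=(M+\frac14)\pi$ and $M$ a large integer. On this segment $e^{2ik}=ie^{2\eta}$, which gives $|D_+|\ge G/\sqrt2$, $|D_-|\ge\sqrt2K$ and $|\sin kx/\sin k|\le\sqrt2$. Since $|e^{-ik^2T}|=e^{-2K\eta T}$, its contribution vanishes as $M\to\infty$.

At a pole, $D_-=2ik_m$ and $D_+'=-G(G+1-2ik_m)/k_m\ne0$. We obtain
\begin{equation}\label{res}
\psi(x,T)=\sum_{m\ge1}\phi_m(x)e^{-ik_m^2T}+r(x,T),
\end{equation}
where $r$ is the integral (\ref{spec}) taken along $\mathcal R$, and
\begin{equation}
\phi_m(x)=\beta_m\frac{\sin k_mx}{\sin k_m},\qquad
\beta_m=\frac{2\sqrt2\,\pi k_m^2}{G(G+1-2ik_m)(\pi^2-k_m^2)} .
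\end{equation}

From Eq.~(\ref{km}) and $|G+1-2ik_m|\ge c(G+m)$ we find $\beta_1=(\sqrt2\pi/G)[1+O(1/G)]$ and, for $m\ge2$,
\begin{equation}\label{beta}
\beta_m=-\frac{2\sqrt2\,\pi}{G^2}\frac{m^2}{m^2-1}\Big[1+O\Big(\frac mG\Big)\Big],\qquad|\beta_m|\le\frac C{G(G+m)} .
\end{equation}
Using $\sin k_m=-k_me^{-ik_m}/G$, $|\sin k_mx|\le e^{\eta_m}$ and the bound on $e^{2\eta_m}$ above, we also find
\begin{equation}\label{phi}
\phi_1=\psi_0+O(1/G),\qquad|\phi_m|\le\frac C{Gm}\quad(m\ge2).
\end{equation}
For $T>0$, Eq.~(\ref{lower}) allows Eq.~(\ref{res}) to be differentiated term by term any number of times.

On $\mathcal R$ we have $|D_+-G|\le2s/(e^{\sqrt2s}-1)\le\sqrt2$ and $D_-=D_++\sqrt2(1+i)s$. Hence
\begin{equation}\label{ray}
\frac G{D_\pm}=1+O\Big(\min\Big\{1,\frac{1+s}G\Big\}\Big),\qquad|h|\le\frac{Cs^2}{(1+s^2)G(G+s)} .
\end{equation}
Also $|\sin kx/\sin k|\le Ce^{-s(1-x)/\sqrt2}$ there. Integrating over $s$ gives, for all $T>0$,
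\begin{equation}\label{rnorm}
\|r\|_{L^1}\le CG^{-2}\ln G,\qquad\|r\|_{L^2}\le CG^{-3/2}.
\end{equation}

\section{Discussion}

{\it The survival probabilities.} Define
\begin{equation}
w_m=\frac{4m^2}{(m^2-1)^2},\qquad B(T)=4\pi\int_{\mathcal R}\frac{k^2e^{-ik^2T}}{(\pi^2-k^2)^2}\,dk .
\end{equation}
We show that, uniformly for $0\le T<\infty$,
\begin{align}
S(T)&=e^{-T/\tau}+\frac2{G^2}\Big[\re(E_1^*B)+\sum_{m\ge2}w_m\big(\re(E_1^*E_m)-|E_1|^2\big)\Big]+O\Big(\frac{\ln G}{G^3}\Big),\label{S}\\
P(T)&=e^{-T/\tau}+\frac1{G^2}\Big[2\re(E_1^*B)+\sum_{m\ge2}w_m\big(|E_m|^2-|E_1|^2\big)\Big]+O\Big(\frac{\ln^2G}{G^3}\Big).\label{P}
\end{align}

The overlap of $\psi_0$ with $\sin kx/\sin k$ is $\sqrt2\pi/(\pi^2-k^2)$. Equations (\ref{beta}) and (\ref{ray}) therefore give, for $m\ge2$,
\begin{equation}\label{over}
\langle\psi_0|\phi_m\rangle=\frac{w_m}{G^2}\big[1+O(\min\{1,m/G\})\big],\qquad
\langle\psi_0|r\rangle=\frac{B(T)}{G^2}+O\Big(\frac{\ln G}{G^3}\Big).
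\end{equation}
Since $\sum_mm^{-2}\min(1,m/G)=O(G^{-1}\ln G)$, Eq.~(\ref{Em}) yields
\[
\langle\psi_0|\psi(T)\rangle=\langle\psi_0|\phi_1\rangle e^{-ik_1^2T}+G^{-2}\Big[B+\sum_{m\ge2}w_mE_m\Big]+O(G^{-3}\ln G).
\]
The integrand of $B(0)$ is even. Extending it to the full line and closing around $k=-\pi$ gives $B(0)=i\pi$. Letting $T\to0$ we conclude that
\[
\langle\psi_0|\phi_1\rangle=1-G^{-2}(W+i\pi)+O(G^{-3}\ln G),\qquad W=\sum_{m\ge2}w_m .
\]
Taking the squared modulus of the amplitude gives Eq.~(\ref{S}).

For $P$ we need the overlaps of the pole terms with each other. We have $\phi_m''=-k_m^2\phi_m$, $\phi_m(0)=0$ and $\phi_m'(1)=(ik_m-G)\beta_m$. Green's identity then gives
\begin{equation}
\langle\phi_l|\phi_m\rangle=\frac{i\beta_l^*\beta_m}{k_l^*-k_m}.
\end{equation}
For $l=m\ge2$ this equals $|\beta_m|^2/2\eta_m=G^{-2}w_m[1+O(\min\{1,m/G\})]$, by Eqs.~(\ref{lower}), (\ref{km}) and (\ref{beta}). For $l\ne m$ the denominator has modulus at least $\pi|l-m|/2$. Using $\sum_{l\ge1}[(G+l)(G+l+d)]^{-1}\le d^{-1}\ln(1+d/G)$, we get
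\begin{equation}\label{offdiag}
\sum_{l\ne m}|\langle\phi_l|\phi_m\rangle|\le\frac C{G^2}\Big[\sum_{m\ge2}\frac1{m(G+m)}+\sum_{d\ge1}\frac{\ln(1+d/G)}{d^2}\Big]=O\Big(\frac{\ln G}{G^3}\Big).
\end{equation}

The terms containing $r$ are controlled by Eqs.~(\ref{phi}) and (\ref{rnorm}). First, $\|r\|_{L^2}^2=O(G^{-3})$ and $\langle\phi_1|r\rangle=\langle\psi_0|r\rangle+O(G^{-3}\ln G)$. Next, the poles with $2\le m\le G$ have total overlap $O(G^{-3}\ln^2G)$ with $r$. Finally, the sum over $m>G$ has squared norm $O(G^{-3}\ln G)$ by Eq.~(\ref{offdiag}), so its overlap with $r$ is $O(G^{-3}\ln^{1/2}G)$. Altogether,
\[
P=\|\phi_1\|_{L^2}^2\,e^{-T/\tau}+G^{-2}\Big[2\re(E_1^*B)+\sum_{m\ge2}w_m|E_m|^2\Big]+O(G^{-3}\ln^2G).
\]
Letting $T\to0$ gives $\|\phi_1\|_{L^2}^2=1-W/G^2$ to the same accuracy, and Eq.~(\ref{P}) follows.

In particular, as $G\to\infty$, uniformly on bounded time intervals,
\begin{align}
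G^2(P-e^{-T/\tau})&\to2\re\big[e^{i\pi^2T}B(T)\big],\label{Plim}\\
G^2(P-S)&\to8\sum_{m\ge2}\frac{m^2}{(m^2-1)^2}\big[1-\cos\big((m^2-1)\pi^2T\big)\big].\label{riemann}
\end{align}
The limit (\ref{Plim}) is smooth for $T>0$ and falls as $T^{-3/2}$. It comes entirely from the interference of the first pole with the ray. The limit (\ref{riemann}) is periodic. Because $w_m=4m^{-2}+O(m^{-4})$, it differs by a continuously differentiable function from
\[
-8\re\Big[e^{i\pi^2T}\sum_{m\ge1}m^{-2}e^{-i\pi^2m^2T}\Big].
\]
The sum is Riemann's function, which has square root cusps at a dense set of points \cite{duistermaat}. Granot and Marchewka \cite{gm} found a series with the same weights for a closed box whose wall is suddenly displaced. Here the effective displacement is $1/G$.

{\it The current.} We measure the current in units of its exponential value,
\begin{equation}
J(T)=\frac{j(T)}{2\gamma e^{-T/\tau}},\qquad j=-\dot P=2\im(\psi^*\partial_x\psi)\big|_{x=1}.
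\end{equation}
Equation (\ref{exp}) would give $J\to1$. We may evaluate $j$ with $\chi=\partial_x\psi(1^-,T)+G\psi(1,T)$ in place of $\partial_x\psi$. Then $J=\re(U^*Y)$, where
\[
U=\frac G{\sqrt2\,\pi}e^{ik_1^2T}\psi(1,T),\qquad Y=\frac G{i\sqrt2\,\pi^2}e^{ik_1^2T}\chi .
\]

In passing from $\psi(1,T)$ to $\chi$, the integrand acquires the factor $k\cot k+G=(D_++D_-)/2$, which equals $ik_m$ at a pole. Equations (\ref{beta}) and (\ref{ray}) thus give
\begin{align}
U&=1+O(G^{-1})+e^{ik_1^2T}\,O\Big(G^{-1}\sum_{m\ge2}|e^{-ik_m^2T}|+G^{-1}T^{-3/2}\Big),\label{U}\\
Y&=1+O(G^{-1})+e^{ik_1^2T}\Big[V(T)+\sum_{m\ge2}v_me^{-ik_m^2T}+O(G^{-1}T^{-3/2})\Big].\label{Y}
\end{align}
Here $v_m=Gk_m\beta_m/(\sqrt2\pi^2)$ satisfies
\begin{equation}\label{vm}
v_m=-\frac{2m}G\big[1+O(m^{-2}+m/G)\big],\qquad|v_m|\le Cm/G,
\end{equation}
and
\begin{equation}\label{V}
V(T)=\frac2{i\pi^2}\int_{\mathcal R}\frac{k^2e^{-ik^2T}}{\pi^2-k^2}\,dk
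=\frac{e^{3i\pi/4}}{2\pi^{7/2}T^{3/2}}\big[1+O(T^{-1})\big].
\end{equation}
Since $|\pi^2-k^2|\ge\pi^2$ on $\mathcal R$, we also have $|V|\le1/(2\pi^{7/2}T^{3/2})$.

Fix $T_1>0$, on which the constants may now depend, and let $T_1\le T\le4\tau$. The number of poles still contributing is of order
\[
N=(\gamma T)^{-1/3},\qquad c\le N\le CG^{2/3}.
\]
More precisely, Eq.~(\ref{lower}) gives $\sum_mm^l|e^{-ik_m^2T}|\le CN^{l+1}$ for $l=0,1,2$. Hence $U=1+O(N/G)$ and $|Y|\le C(1+N^2/G)$.

By Eqs.~(\ref{Em}) and (\ref{vm}), the sum in Eq.~(\ref{Y}) equals $-X(T)+O(N/G+N^3/G^2)$, where
\begin{equation}
X(T)=\frac2G\sum_{m\ge1}m\,e^{-i\omega m^2T-\gamma m^3T}.
\end{equation}
Also $e^{ik_1^2T}=e^{i\omega T}+O(N^{-3})$, and replacing one by the other in Eq.~(\ref{Y}) costs $O(1/G)$. As $N^3/G^2=1/(2\pi^3T)$, we arrive at
\begin{equation}\label{J}
J(T)=1+\re\big\{e^{i\omega T}[V(T)-X(T)]\big\}+O(T^{-1}+G^{-1/3}),\qquad T_1\le T\le4\tau .
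\end{equation}

On a fixed interval $I=[T_1,T_2]$ the error is much smaller in mean square. With $J_0(T)=1+\re[e^{i\pi^2T}V(T)]$, and constants depending on $I$,
\begin{equation}\label{L2}
\big\|J-J_0+\re(e^{i\pi^2T}X)\big\|_{L^2(I)}=O(G^{-1/3}).
\end{equation}
To prove this we use the following inequality, valid for continuously differentiable coefficients:
\begin{equation}\label{mv}
\Big\|\sum_m\alpha_m(T)e^{-i\omega m^2T}\Big\|_{L^2(I)}^2\le C\sup_I\sum_m\big(|\alpha_m|^2+|\dot\alpha_m|^2\big).
\end{equation}
For constant coefficients it is Parseval's identity, since a bounded number of periods $2\pi/\omega$ cover $I$. The general case follows by writing $\alpha_m(T)=\alpha_m(T_1)+\int_{T_1}^T\dot\alpha_m$ and applying Minkowski's inequality.

The choice $\alpha_m=(2m/G)e^{-\gamma m^3T}$ shows that $\|X\|_{L^2(I)}\le C$. Next take
\[
\alpha_m=v_me^{-i(k_m^2-\omega m^2)T}+(2m/G)e^{-\gamma m^3T},\qquad2\le m\le G .
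\]
Equations (\ref{km}), (\ref{Em}) and (\ref{vm}) give
\[
|\alpha_m|+|\dot\alpha_m|\le C\Big(\frac1{mG}+\frac{m^2}{G^2}\Big)e^{-c\gamma m^3},
\]
so the right side of Eq.~(\ref{mv}) is $O(G^{-2}+G^{-4}\gamma^{-5/3})=O(G^{-2/3})$. The terms with $m>G$ are exponentially small, and the $m=1$ term of $X$ is $O(1/G)$. Hence $Y=1+e^{i\pi^2T}(V-X)$ up to $O(G^{-1/3})$ in $L^2(I)$. Since $U=1+O(G^{-1/3})$ uniformly on $I$, Eq.~(\ref{L2}) follows.

{\it The distribution of the oscillations.} The function $X$ is a theta sum,
\begin{equation}\label{XZ}
X(T)=\sqrt{\frac2{\pi^3T}}\;Z_N\Big(\frac{\omega T}{2\pi}\Big),\qquad
Z_N(\theta)=\frac1{\sqrt N}\sum_{m\ge1}f\Big(\frac mN\Big)e^{-2\pi im^2\theta},\qquad f(u)=ue^{-u^3}.
\end{equation}
The prefactor does not contain $G$, and this is why the oscillations persist.

We use Marklof's limit theorem \cite{marklof}, which extends work of Jurkat and van Horne \cite{jvh}; see also Ref.~\cite{gmo}. It states that if $f$ is smooth and compactly supported, and $\theta$ is uniformly distributed in a fixed interval, then $Z_N(\theta)$ converges in distribution in the complex plane as $N\to\infty$. The limit does not depend on the interval.

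Our $f$ can be approximated in $L^2(0,\infty)$ by smooth functions $\tilde f$ with compact support in $(0,\infty)$. By Parseval's identity, the mean square difference of the two sums over a period tends to $\|f-\tilde f\|^2_{L^2}$. The average of any bounded Lipschitz function of $Z_N$ therefore converges, and the second moments stay bounded. So the theorem holds for our $f$ too. Call the limiting random variable $Z$.

Divide $I$ into intervals of length $\delta$. On each one, freeze the damping factors $e^{-\gamma m^3T}$ in $X$ at the left endpoint $t$. By the argument for Eq.~(\ref{mv}) the error has $L^2$ norm $O(\delta)$ on each interval, and hence $O(\sqrt\delta)$ on $I$. The frozen sum is $(2/\pi^3t)^{1/2}Z_{N(t)}(\omega T/2\pi)$, and the range of $\omega T/2\pi$ tends to a fixed interval, so the limit theorem applies.

Let $G\to\infty$ and then $\delta\to0$, and use Eq.~(\ref{L2}). For $T$ uniformly distributed in $I$ we obtain the convergence in distribution
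\begin{equation}\label{law}
\big(T,\,J(T)\big)\longrightarrow\Big(T,\;J_0(T)-\sqrt{\frac2{\pi^3T}}\,\re\big(e^{i\pi^2T}Z\big)\Big),
\end{equation}
with $Z$ independent of $T$.

To draw conclusions we need the tails of $Z$. There are absolute constants such that, for every real $\alpha$ and every $R\ge1$,
\begin{equation}\label{tail}
cR^{-4}\le{\rm Prob}\big[\re(e^{i\alpha}Z)>R\big]\le{\rm Prob}\big[|Z|>R\big]\le CR^{-4}.
\end{equation}
The exponent is familiar for theta sums \cite{jvh,marklof}. We give the argument because we need it for our $f$ and in every direction.

For the upper bound we use the Hardy--Littlewood estimate \cite{fjk}. If $p/q$ is in lowest terms and $|\theta-p/q|\le q^{-2}$, then
\[
\Big|\sum_{m=1}^Me^{2\pi im^2\theta}\Big|\le C(Mq^{-1/2}+q^{1/2}).
\]
Partial summation gives $|Z_N|\le C(\sqrt{N/q}+\sqrt{q/N})$. Put $Q=\epsilon R^2N$ with $\epsilon$ a small constant. By Dirichlet's theorem every $\theta$ has an approximation with $q\le Q$ and $|\theta-p/q|\le1/(qQ)$. The second term in the bound is then at most $R/2$, so $|Z_N|>R$ forces $q\le CN/R^2$. These $\theta$ occupy a measure at most $CN/(R^2Q)\le CR^{-4}$ in a period, uniformly for large $N$.

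For the lower bound let $\theta=p/q+y/N^2$ with $y$ bounded. Write $Z_N$ as half of a sum over all integers, and apply Poisson summation in each residue class modulo $q$. The function $f(|u|)e^{-2\pi iyu^2}$ has a derivative of bounded variation, so its Fourier transform falls as the inverse square of the frequency. Each complete Gauss sum that occurs has modulus at most $\sqrt{2q}$. Thus
\begin{equation}\label{poisson}
Z_N(\theta)=\sqrt{\frac Nq}\,\Big[\frac{g(p,q)}{\sqrt q}\,\Phi(y)+O\Big(\frac{q^2}{N^2}\Big)\Big],
\end{equation}
where
\[
g(p,q)=\sum_{n=1}^qe^{-2\pi ipn^2/q},\qquad\Phi(y)=\int_0^\infty ue^{-u^3-2\pi iyu^2}du,\qquad\Phi(0)=\tfrac13\Gamma(\tfrac23).
\]

For odd $q$, Gauss's formula gives $g/\sqrt q=\pm1$ if $q\equiv1$ and $g/\sqrt q=\pm i$ if $q\equiv3\pmod4$. The sign is a Jacobi symbol, which takes each value for half of the $p$ unless $q$ is a square. For large $Q$, each of the four values therefore occurs for at least $cQ^2$ fractions in a period with $q\le Q$. Keep the fractions belonging to one value with $\re(e^{i\alpha}g/\sqrt q)\ge1/\sqrt2$.

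Choose $0<y_0\le1$ so that $|\Phi(y)-\Phi(0)|\le\Phi(0)/4$ for $|y|\le y_0$, and now put $Q=\epsilon N/R^2$. For a small constant $\epsilon$, Eq.~(\ref{poisson}) gives $\re(e^{i\alpha}Z_N)\ge2R$ on the intervals $|\theta-p/q|\le y_0/N^2$. They are disjoint, because the fractions are at least $Q^{-2}$ apart. Their total length is at least $cQ^2/N^2\ge cR^{-4}$. Letting $N\to\infty$ proves Eq.~(\ref{tail}).

Over a period, $Z_N$ and $Z_N^2$ have mean zero, and the mean of $|Z_N|^2$ tends to $\int_0^\infty f^2du=1/6$. The uniform tail bound allows these moments to pass to the limit. So $\re(e^{i\alpha}Z)$ has mean zero and variance $1/12$, while Eq.~(\ref{tail}) makes its fourth moment infinite. The limit law (\ref{law}) is thus non-Gaussian, with mean $J_0(T)$ and variance $1/(6\pi^3T)$ at given $T$. The same uniform bound, applied to the frozen sums, gives
\begin{equation}\label{var}
\lim_{G\to\infty}\int_{T_1}^{T_2}(J-J_0)^2dT=\frac1{6\pi^3}\ln\frac{T_2}{T_1}.
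\end{equation}

Equations (\ref{law}) and (\ref{tail}) also show that the time spent in backflow,
\[
\mu_G(I)=\text{measure of }\{T\in I:\ j(T)<0\},
\]
has a strictly positive lower limit for every $I$. For $T\ge1$ we have $\frac12\le J_0\le\frac32$, so the relevant $R$ in Eq.~(\ref{tail}) is of order $\sqrt T$. Hence, for $T_1\ge1$ and with absolute constants,
\begin{equation}\label{back}
c\int_I\frac{dT}{T^2}\le\liminf_{G\to\infty}\mu_G(I)\le\limsup_{G\to\infty}\mu_G(I)\le C\int_I\frac{dT}{T^2}.
\end{equation}

The largest excursions occur near rational fractions of the revival period. Fix $p/q>0$ and $y$. Put $T_0=2p/(\pi q)$ and $T=(2\pi/\omega)[p/q+y(\gamma T_0)^{2/3}]$. Then Eqs.~(\ref{J}), (\ref{XZ}) and (\ref{poisson}) give
\begin{equation}\label{spike}
\lim_{G\to\infty}G^{-1/3}J(T)=-\frac{2^{1/3}}{\pi^2T_0^{2/3}}\,\re\Big[e^{2\pi ip/q}\,\frac{g(p,q)}q\,\Phi(y)\Big].
\end{equation}
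These spikes have height of order $G^{1/3}$ and width of order $G^{-4/3}$. At a full revival, $q=1$ and $y=0$, the current is directed into the well.

{\it The period of monotonic decay.} Define
\begin{equation}\label{Tminus}
T_-=\frac1{2\pi^3}\Big[\frac23\,\Gamma\Big(\frac23\Big)\Big]^{3/2}\sqrt G\approx0.0138\sqrt G ,
\end{equation}
and let $T_+>4\tau$ be the solution of
\begin{equation}\label{Tplus}
e^{T_+/2\tau}=2\pi^{7/2}T_+^{3/2},\qquad\text{so that}\qquad\frac{T_+}\tau=6\ln G+3\ln\ln G+O(1).
\end{equation}
For each fixed $0<\epsilon<\frac12$ and all sufficiently large $G$,
\begin{equation}\label{window}
j(T)>0\qquad\text{for}\qquad(1+\epsilon)T_-\le T\le T_+-\epsilon\tau .
\end{equation}
Both ends are sharp. The current is negative at every multiple of $2\pi/\omega$ in $[T_-/2,(1-\epsilon)T_-]$. It is also negative somewhere in $[T_++\epsilon\tau,\,T_++\epsilon\tau+1]$.

For $T_-/2\le T\le4\tau$, Eq.~(\ref{J}) reads $J=1-\re(e^{i\omega T}X)+o(1)$ uniformly. Moreover,
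\[
\re(e^{i\omega T}X)\le\frac2G\sum_{m\ge1}me^{-m^3/N^3}=\frac{2\Gamma(2/3)}3\frac{N^2}G+O\Big(\frac NG\Big)=\Big(\frac{T_-}T\Big)^{2/3}+o(1).
\]
The inequality becomes an equality when $\omega T$ is a multiple of $2\pi$, since all the terms are then in phase. This proves the statements for $T\le4\tau$.

For $T\ge4\tau$ we use
\[
-\im(k_m^2-k_1^2)\ge c\min(m,m^3/G^2)\qquad(m\ge2).
\]
This follows from Eq.~(\ref{km}) for $m$ below a small multiple of $G$, and from Eq.~(\ref{lower}) otherwise. The higher poles then contribute only $O(1/G)$ to $U$ and $Y$. With $\rho(T)=e^{T/2\tau}/(2\pi^{7/2}T^{3/2})$, Eqs.~(\ref{U}), (\ref{Y}) and (\ref{V}) give
\begin{equation}
J(T)=1+\rho\cos\Big(T\re k_1^2+\frac{3\pi}4\Big)+O\Big(\frac{(1+\rho)^2}G\Big).
\end{equation}
Here $\rho(4\tau)=O(G^{-3})$ and $1/(8\tau)\le\dot\rho/\rho\le1/(2\tau)$. So $T_+$ is the unique time after $4\tau$ at which $\rho=1$. Up to $T_+-\epsilon\tau$ we have $\rho\le e^{-\epsilon/8}$. On $[T_++\epsilon\tau,\,T_++\epsilon\tau+1]$ we have $e^{\epsilon/8}\le\rho\le C$, and the cosine, whose period is less than one, reaches $-1$. This proves the remaining statements.

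\section{Summary}

For a high barrier, both survival probabilities stay within $O(G^{-2})$ of the exponential at all times, and Eqs.~(\ref{S}) and (\ref{P}) give the deviations explicitly. The current, measured against its exponential value, has no such limit. It oscillates with the distribution (\ref{law}), and it reverses direction until the time $T_-$. It then stays positive until $T_+$.

Four comments are in order.

The contrast between the current and the probability reported in Ref.~\cite{dicus} becomes complete at large $G$. Interference between poles changes $j$ by an amount comparable to $j$ itself. By Eq.~(\ref{offdiag}) it changes $P$ by only $O(G^{-3}\ln G)$, while the probability lost in a fixed time is of order $G^{-2}$. The two pole description does not extend to this limit, since no fixed number of poles reproduces Eq.~(\ref{Plim}), (\ref{riemann}) or (\ref{law}). The two definitions of survival also differ by as much as either differs from the exponential.

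The anti-Zeno effect found at $G=20$ occurs for all sufficiently large $G$ and becomes arbitrarily strong. On $\mathcal R$, write $s^2/(\pi^2+is^2)^2$ as $-s^{-2}$ plus a remainder whose product with $s^2$ is integrable. This gives $B(T)=i\pi+4\pi^{3/2}e^{-3i\pi/4}\sqrt T+O(T)$. By Eq.~(\ref{Plim}),
\begin{equation}
\lim_{G\to\infty}\Big[-\frac\tau T\ln P(T)\Big]=\sqrt{\frac2{\pi^3T}}+O(1)\qquad(T\to0).
\end{equation}
Since $S\le P$, projections onto the initial state at intervals $T$ raise the decay rate by at least this factor.

Backflow at late times is well known \cite{winter,vdt}, and Eq.~(\ref{Tplus}) locates its onset. It begins near $6\ln G$ lifetimes, whereas the tail $P\propto G^{-4}T^{-3}$ of Ref.~\cite{dicus} overtakes the exponential only near $10\ln G$ lifetimes. Although $G=6$ is outside the scope of our proof, inserting $\tau=0.646$ \cite{dicus} in Eq.~(\ref{Tplus}) gives $T_+\approx10.7$. The first interval of negative current tabulated in Ref.~\cite{vdt} for that case begins at $10.745$.

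Finally, our results are asymptotic, and we have not evaluated the constants in the error terms. They do not conflict with the numerical findings at $G=6$. For example, $T_-$ exceeds one revival period only when $G$ is larger than about $2\times10^3$. We have treated only the lowest initial state and a barrier of zero thickness. The oscillations come from momenta of order $G^{2/3}$, so we expect them in a real barrier only if it is thin on that scale.

\begin{thebibliography}{99}
\bibitem{khalfin} L.~A. Khalfin, Sov. Phys. JETP {\bf 6}, 1053 (1958).
\bibitem{raizen} S.~R. Wilkinson {\it et al.}, Nature {\bf 387}, 575 (1997).
\bibitem{rothe} C. Rothe, S.~I. Hintschich and A.~P. Monkman, Phys. Rev. Lett. {\bf 96}, 163601 (2006).
\bibitem{winter} R.~G. Winter, Phys. Rev. {\bf 123}, 1503 (1961).
\bibitem{dicus} D.~A. Dicus, W.~W. Repko, R.~F. Schwitters and T.~M. Tinsley, Phys. Rev. A {\bf 65}, 032116 (2002).
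\bibitem{gmm} G. Garc\'{\i}a-Calder\'on, J.~L. Mateos and M. Moshinsky, Phys. Rev. Lett. {\bf 74}, 337 (1995).
\bibitem{as} U.~G. Aglietti and P.~M. Santini, ``Renormalization in Winter model,'' arXiv:1303.4977; ``Geometry of Winter model,'' arXiv:1503.02532.
\bibitem{pvz} M. Peshkin, A. Volya and V. Zelevinsky, ``Non-exponential and oscillatory decays in quantum mechanics,'' arXiv:1703.05238.
\bibitem{vdt} W. van Dijk and F.~M. Toyama, ``Decay of a quasi-stable quantum system and quantum backflow,'' arXiv:1910.05179.
\bibitem{ef} P. Exner and M. Fraas, ``The decay law can have an irregular character,'' arXiv:quant-ph/0603067.
\bibitem{duistermaat} J.~J. Duistermaat, Nieuw Arch. Wisk. (4) {\bf 9}, 303 (1991).
\bibitem{gm} E. Granot and A. Marchewka, ``Bound eigenstate dynamics under a sudden shift of the well's wall,'' arXiv:1011.4345.
\bibitem{marklof} J. Marklof, ``Limit theorems for theta sums,'' Duke Math. J. {\bf 97}, 127 (1999).
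\bibitem{jvh} W.~B. Jurkat and J.~W. Van Horne, Michigan Math. J. {\bf 29}, 65 (1982).
\bibitem{gmo} J. Griffin, J. Marklof and T. Osman, ``Limit laws for Siegel theta sums,'' arXiv:2611.34514, Sec.~3.
\bibitem{fjk} H. Fiedler, W. Jurkat and O. K\"orner, ``Asymptotic expansions of finite theta series,'' Acta Arith. {\bf 32}, 129 (1977).
\end{thebibliography}

\end{document}
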